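\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Exact large-cell scaling of pion factorial moments\\
in the framework of the full Ginzburg--Landau theory\\
with volume fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The law $\beta_q=(q-1)^\nu$ with $\nu=1.304$ for the slopes of Scaled Factorial
Moments (SFM) is widely quoted as the Ginzburg--Landau (GL) prediction for a
second-order quark--hadron phase transition. It was obtained for a uniform
field. We determine the large-cell slopes of the lattice GL theory with its
gradient term, for any coupling and dimension. In the absence of latent heat
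they equal $q(q-1)/2$, and the convergence is uniform through the critical
temperature. For $q\le6$ this means $\nu=1.658$. If the volume fluctuates, with
normalized moments $V_q$, the slopes lie between $q(q-1)V_2V_{q-1}/(2V_q)$ and
$q(q-1)/2$. The lower value is that of non-critical matter, so a critical point
cannot lower $\nu$. The same value holds for many independent sources, for
$\pi^+$, $\pi^-$, $\pi^0$ and their mixtures. Suitable volume distributions
then give the Levy law with any index $0\le\mu\le2$ at all orders, and
$\nu=1.304$ exactly for $q\le6$, with no phase transition. The non-critical law
is consistent with published PYTHIA exponents for $pp$ collisions at
$\sqrt{s}=13$~TeV.
\end{abstract}

\section{Introduction}

Density fluctuations of produced hadrons are one of the standard probes of the
transition from quark--gluon plasma to hadronic matter. The SFM $F_q$ of Bialas
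and Peschanski \cite{BP} remove the Poisson noise from these fluctuations, and
plots of $\ln F_q$ against $\ln F_2$ are nearly straight lines with slopes
$\beta_q$ \cite{Ochs,DDK}. Several forms of $\beta_q$ have been associated with
phase transitions. They include the monofractal law $\beta_q=q-1$ \cite{BH},
the Levy law \cite{Brax}, and the law $\beta_q=(q-1)^{1.304}$ which Hwa and
Nazirov found in the GL model \cite{HN}. The exponent $\nu$ of the last law is
still used in experiments \cite{STAR}. Biswas \textit{et al.} \cite{Biswas}
obtained $\nu=1.35$--$1.39$, a Levy index above one and a positive multifractal
specific heat for pions in minimum bias PYTHIA events. They read these values
as indications of a phase transition, while warning that the signal could be
false.

The number $1.304$ comes from replacing the field in a cell by a constant, which
reduces the functional integral to an ordinary one. A mean-field treatment of
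the gradient term leaves it almost unchanged \cite{Hwa93}. An Ising simulation
gave a temperature-dependent $\nu$ with a similar average \cite{CGH}. In
contrast, Yang and Cai \cite{YC} found $\nu\simeq1.75$ in one-dimensional
perturbation theory, for weak coupling and well below the critical temperature.
We know of no non-perturbative evaluation that includes the critical point.

The interpretation of $\nu$ has also been questioned. Brofas, Zampetakis and
Diakonos \cite{BZD} showed that negative binomial, discrete Weibull and mixed
Poisson distributions can satisfy $F_q\simeq F_2^{\beta_q}$ with
$\nu\simeq1.304$ over a limited range of $q$. Using moment bounds from the
theory of concentration of measure, they also showed that this relation fails
as $q\to\infty$ for sub-Weibull distributions. Hence $\nu\simeq1.304$ is known
not to be sufficient for a transition. It has also long been known that weak
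pair correlations give exponents proportional to $q(q-1)$ when higher
correlations can be neglected, and that independent sources dilute the
exponents \cite{Seibert,LB,DDK}. At a critical point, however, correlations of
every order have long range, and their neglect needs a proof.

\section{Goal of the study}

We ask what the complete GL functional predicts for $\beta_q$, and what controls
the measured value. Theorem~\ref{t1} gives the answer for large cells of fixed
volume. It shows that a second-order GL transition does not produce $\nu=1.304$
in such cells at any temperature. Theorem~\ref{t2} includes an arbitrary volume
distribution. Theorem~\ref{t3} treats individual and mixed pion species from
independent sources. Theorem~\ref{t4} shows which of the proposed signals are
reproduced exactly by non-critical matter. The work is analytical, and the only
data used are the tables of Ref.~\cite{Biswas}.

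\section{Model Description}

\subsection{Ginzburg--Landau Field}

We define the functional integral on a periodic $d$-dimensional cubic lattice
of side $2L$, with $\phi_x\in\mathbb{R}^N$ and weight $e^{-H}$, where
\begin{equation}
H=\sum_x\left(a|\phi_x|^2+b|\phi_x|^4\right)
 +\kappa\sum_{\av{xy}}|\phi_x-\phi_y|^2 .
\end{equation}
Here $b>0$ and $\kappa\ge0$ are arbitrary but fixed, and the real parameter $a$
plays the role of the temperature. The pion density at $x$ is $w_x=w(\phi_x)$.
The usual model \cite{HN,YC} has $N=2$ and $w=|\phi|^2$. We allow any
continuous non-constant $w$ with $0\le w\le\mathrm{const}\,(1+|\phi|^2)$.

The pressure in the presence of a source $t$ is
\begin{equation}
p_L(a,t)=(2L)^{-d}\ln\int\prod_x d\phi_x\,\exp\Big(-H+t\sum_xw_x\Big).
\end{equation}
It is convex in $(a,t)$. It is locally bounded uniformly in $L$, because the
gradient term lies between $0$ and $4d\kappa\sum_x|\phi_x|^2$. We may therefore
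fix a sequence $L\to\infty$ along which $p_L$ tends to a continuous convex
function $p$. The average $\av{\cdots}$ refers to any limit point of the Gibbs
measures along this sequence. It is translation invariant, and we put
$\rho=\av{w_x}$.

For $t>0$ let
\begin{equation}
\Delta(a,t)=\frac{p(a,t)+p(a,-t)-2p(a,0)}{t}.
\end{equation}
As $t\downarrow0$, this decreases to the jump of the density $\partial_tp$ at
$t=0$. Our basic assumption is that there is no jump:
\begin{equation}\label{cont}
\lim_{t\downarrow0}\Delta(a,t)=0\qquad\text{for all }a\in J,
\end{equation}
where $J$ is a compact interval or a single point. For $w=|\phi|^2$ we have
$p(a,t)=p(a-t,0)$, so Eqn.~(\ref{cont}) says that there is no latent heat. It
then holds by definition at a second-order transition, and it fails only at
first-order points, which are at most countably many. The stronger property
$\Delta(a,t)=O(t)$ will be called \emph{finite susceptibility}. For
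$w=|\phi|^2$ it means a finite heat capacity. It holds wherever the pressure is
smooth.

A cell is a cube $u+[0,\ell]^d$ of volume $s=\ell^d$, whose offset $u$ from the
lattice is uniform in $[0,1)^d$. Let $\omega_x\in[0,1]$ be the volume of its
overlap with $x+[0,1)^d$, so that $\sum_x\omega_x=s$. As in Ref.~\cite{HN}, the
multiplicity for a given field is Poissonian. Its mean is a fixed multiple of
\begin{equation}
X_s=\sum_x\omega_xw_x .
\end{equation}
With $Y_s=X_s/(\rho s)$, the SFM at fixed volume and the relative variance are
\begin{equation}
F_q^0(s)=\av{Y_s^q},\qquad \sigma^2(s)=F_2^0(s)-1,
\end{equation}
where the average includes $u$. A large cell is one that contains many lattice
sites. It need not contain many detected pions, and it may be much smaller than
the correlation length.

\subsection{Volume Fluctuations and Independent Sources}

The size of the emitting system changes from event to event. We describe this
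by a factor $v>0$, independent of the field. Its average is denoted by $\E$, and
\begin{equation}
V_z=\E\,v^z<\infty\quad(z\ge0),\qquad V_1=1 .
\end{equation}
If the acceptance has mean volume $\Lambda$ and is divided into $M$ bins, a bin
corresponds to a cell of volume $vs$ with $s=\Lambda/M$. Its SFM is
\begin{equation}\label{mix}
F_q(s)=\E\left[v^qF_q^0(vs)\right].
\end{equation}

We also consider a model with no thermodynamics, which idealizes multi-parton
interactions in $pp$ collisions. For given $v$, the number of sources is
Poissonian with mean $\Lambda v$. The sources emit independently, with a common
law that has finite multiplicity moments and a positive mean in each bin.
Within one source any correlations are allowed, including those from resonances
and Bose--Einstein (BE) symmetrization.

\section{Method of Analysis}

With $n_m$ particles in bin $m$, we use
\begin{equation}
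F_q=\frac1M\sum_{m=1}^M\frac{\av{n_m^{[q]}}}{\av{n_m}^q},\qquad
n^{[q]}=n(n-1)\cdots(n-q+1),
\end{equation}
where the brackets here denote the full event average. The intermittency
exponent $\alpha_q$ is the least-squares slope of $\ln F_q$ against $\ln M$ over
a fixed finite set of $M$, for example $M=2,\dots,20$ \cite{Biswas}. It is a
fixed linear combination of the values of $\ln F_q$, with coefficients adding
up to zero. The anomalous and generalized dimensions are $d_q=\alpha_q/(q-1)$
and $D_q=1-d_q$. In all limits below the integer $q\ge2$ is fixed.

\subsection{Critical Exponent}

The slope of $\ln F_q$ against $\ln F_2$ can be taken from the fit, or from the
chord that ends at the point of infinite cell size, where $F_q=V_q$. We treat
both:
\begin{equation}
\beta_q=\frac{\alpha_q}{\alpha_2},\qquad
\tilde\beta_q(s)=\frac{\ln[F_q(s)/V_q]}{\ln[F_2(s)/V_2]} .
\end{equation}
They coincide if a power law $F_q\propto F_2^{\beta_q}$ holds for all large
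cells. Numerical values of $\nu$ refer to the logarithmic fit
\begin{equation}\label{nu}
\nu=\sum_{q=3}^6\ln(q-1)\ln\beta_q\Big/\sum_{q=3}^6\ln^2(q-1),
\end{equation}
or to the same fit with $\tilde\beta_q$. It increases with each slope.

\subsection{Levy Index}

The Levy index $\mu\in[0,2]$ is defined by \cite{Brax}
\begin{equation}\label{levy}
\beta_q=\frac{q^\mu-q}{2^\mu-2},
\end{equation}
with the limit understood at $\mu=1$. The value $\mu=0$ is monofractal. The
ranges $\mu<1$ and $\mu>1$ are commonly assigned to thermal and non-thermal
transitions.

\subsection{Multifractal Specific Heat}

The multifractal specific heat $c$ is the fitted slope of $D_q$ against
$\ln q/(q-1)$ \cite{Bersh}. The latter decreases with $q$, so $c>0$ whenever
$d_q$ increases with $q$.

\subsection{Reflection Positivity}

We use two standard properties of nearest-neighbour ferromagnets on periodic
lattices of even side \cite{FILS}. First, let $\Theta$ be the reflection in a
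coordinate plane through sites or midway between sites. Then
$\av{G\,\Theta G}_L\ge0$ for every real function $G$ of the fields in one half
of the lattice. Second, non-negative functions $f_x$ satisfy the chessboard
estimate
\begin{equation}\label{chess}
\Big\langle\prod_xf_x(\phi_x)\Big\rangle_L\le
\prod_x\Big\langle\prod_yf_x(\phi_y)\Big\rangle_L^{1/(2L)^d}.
\end{equation}
In particular,
\begin{equation}\label{tight}
\av{e^{|\phi_x|^2}}_L\le\exp[p_L(a-1,0)-p_L(a,0)],
\end{equation}
which is bounded uniformly in $L$ and $a\in J$. Thus limit measures exist, all
moments of the $w_x$ converge, and reflection positivity survives the limit.
Taking $f_x=e^{t_xw}$ in Eqn.~(\ref{chess}) and using Fatou's lemma, we get
\begin{equation}\label{chess2}
\Big\langle\exp\sum_xt_xw_x\Big\rangle\le\exp\sum_xP(t_x),\qquad
P(t)=p(a,t)-p(a,0),
\end{equation}
whenever finitely many $t_x$ are non-zero. Below, $C$ denotes positive constants
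that are independent of $s$ and of $a\in J$.

\begin{lemma}\label{lem}
For $a\in J$ the following hold.
\begin{enumerate}
\item[(i)] $\rho\ge1/C$, and $\av{Y_s^r}\le C$ for each fixed $r\ge1$.
Moreover, $\sigma^2(s)\ge1/(Cs)$ for $s\ge4^d$.
\item[(ii)] For all $s,t,\varepsilon>0$,
\begin{align}
\av{e^{\pm t(X_s-\rho s)}}&\le e^{st\Delta(a,t)},\label{mgf}\\
\Prob(|Y_s-1|>\varepsilon)&\le2e^{-st[\rho\varepsilon-\Delta(a,t)]}.\label{tail}
\end{align}
\item[(iii)] $\sigma^2(s)$ is non-increasing in $s$, and $s\sigma^2(s)$ is
non-decreasing.
\end{enumerate}
\end{lemma}

\begin{pf}
The mean of $X_s$ is $\rho s$ for every offset $u$. Its variance is therefore
the average over $u$ of the variances at fixed $u$.

(i) Given all other fields, $\phi_x$ has a density proportional to
\[
\exp\left[-(a+2d\kappa)|\phi|^2-b|\phi|^4+2\kappa\,h\cdot\phi\right],
\]
where $h$ is the sum of the neighbouring fields. This law is continuous in $h$,
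so it remains valid as $L\to\infty$. The conditional mean and variance of $w_x$
are continuous and strictly positive functions of $(a,h)$. By
Eqn.~(\ref{tight}), $|h|\le C$ with probability at least $1/2$. Hence both
$\rho$ and the average conditional variance are at least $1/C$. Since $Y_s$ is
a convex combination of the $w_x/\rho$, we have
$\av{Y_s^r}\le\av{w_x^r}/\rho^r\le C$.

Given the fields on the odd sublattice, those on the even sublattice are
independent. The law of total variance gives
$\Var X_s\ge C^{-1}\sum_{x\ \mathrm{even}}\omega_x^2$ at fixed $u$, and the same
holds for the odd sites. For $\ell\ge4$, at least $(\ell-2)^d\ge s/2^d$ sites
have $\omega_x=1$. Thus $\Var X_s\ge s/C$, and $\rho\le C$ gives the claim.

(ii) The function $P$ is convex with $P(0)=0$, so $P(t\omega_x)\le\omega_xP(t)$.
Eqn.~(\ref{chess2}) gives $\av{e^{tX_s}}\le e^{sP(t)}$ for all real $t$.
Jensen's inequality then gives $t\rho\le P(t)$ for all real $t$. For $t>0$ it
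follows that
\[
P(\pm t)\mp t\rho\le P(t)+P(-t)=t\Delta(a,t).
\]
This proves Eqn.~(\ref{mgf}), and Markov's inequality gives Eqn.~(\ref{tail}).

(iii) Consider a box with sides $\ell_1,\dots,\ell_d$, and fix the transverse
offsets $u_2,\dots,u_d$. Let $S_j$ be the sum of $w_x-\rho$ over the layer
$x_1=j$, weighted by the transverse overlaps, and put $g(j)=\av{S_0S_j}$.
Reflection through sites and between sites shows that the matrices $[g(i+j)]$
and $[g(i+j+1)]$, with $i,j\ge0$, are positive semidefinite. Their diagonal
entries and $2\times2$ minors give
\[
g(j)\ge0,\qquad g(j+1)^2\le g(j)\,g(j+2)\qquad(j\ge0).
\]
So $g$ is convex on $j\ge0$. Being bounded by $g(0)$, it is non-increasing.
Averaging over $u_1$ replaces $g$ by its linear interpolation $\bar g$, and
\[
\Var X=2\ell_1^2\int_0^1(1-y)\,\bar g(\ell_1y)\,dy
      =2\ell_1\int_0^{\ell_1}\Big(1-\frac z{\ell_1}\Big)\bar g(z)\,dz .
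\]
The first form shows that $\Var X/\ell_1^2$ is non-increasing in $\ell_1$. The
second shows that $\Var X/\ell_1$ is non-decreasing. We average over the
remaining offsets and enlarge the $d$ sides one after another.
\end{pf}

\section{Result and Discussion}

\subsection{The GL Slopes at Fixed Volume}

\begin{theorem}\label{t1}
Assume Eqn.~(\ref{cont}). As $s\to\infty$, uniformly for $a\in J$,
\begin{equation}\label{gauss}
F_2^0(s)\to1,\qquad
\frac{\ln F_q^0(s)}{\ln F_2^0(s)}\to\binom q2=\frac{q(q-1)}2 .
\end{equation}
If at a given $a$ one has $\Delta(a,t)\le At^\gamma$ for small $t$, with
$0<\gamma\le1$, the error in the second limit is
$O\big((\ln s/s)^{\gamma/(1+\gamma)}\big)$.
\end{theorem}

\begin{pf}
Put $Z=Y_s-1$ and $\Pi=\Prob(|Z|>\varepsilon)$, with $0<\varepsilon\le1$. We
split the averages at $|Z|=\varepsilon$ and apply the Cauchy--Schwarz inequality
and Lemma~\ref{lem}(i):
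\[
\sigma^2\le\varepsilon^2+C\sqrt\Pi,\qquad
\av{|Z|^r}\le\varepsilon\sigma^2+C\sqrt\Pi\quad(3\le r\le q).
\]
Expanding $\av{(1+Z)^q}$ and using $\av Z=0$ and $\sigma^2\ge1/(Cs)$, we obtain
\begin{equation}\label{eq}
F_q^0-1=\binom q2\sigma^2\,[1+e_q(s)],\qquad
|e_q|+\sigma^2\le C\big(\varepsilon+s\sqrt\Pi\big).
\end{equation}
The function $\Delta(a,t)$ is continuous in $a$ and decreases to zero as
$t\downarrow0$. By Dini's theorem the convergence is uniform on $J$. We can
therefore choose $t$ with $\Delta(a,t)\le\rho\varepsilon/2$ throughout $J$. By
Eqn.~(\ref{tail}), $s\sqrt\Pi\to0$ uniformly. Since $\varepsilon$ is arbitrary,
$e_q$ and $\sigma^2$ tend to zero uniformly. The ratio of logarithms equals
$\binom q2+O(|e_q|+\sigma^2)$, which proves Eqn.~(\ref{gauss}).

For the rate, take $t=[4\ln s/(As)]^{1/(1+\gamma)}$ and
$\varepsilon=2At^\gamma/\rho$. Then $\Pi\le2s^{-4}$, and the bound in
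Eqn.~(\ref{eq}) is $O(\varepsilon)$.
\end{pf}

For the fitted exponents it follows that
$\alpha_q=\binom q2\alpha_2+o(\max_M\ln F_2^0)$ as $\Lambda\to\infty$. Thus
$\beta_q$ has the same limit, provided that $\alpha_2/\max_M\ln F_2^0$ stays
away from zero. The limiting slopes for $q=3,\dots,6$ are $3$, $6$, $10$ and
$15$, which give $\nu=1.658$. The law $(q-1)^{1.304}$ would require $2.47$,
$4.19$, $6.10$ and $8.16$.

No central limit theorem was used, and $Z/\sigma$ may well be non-Gaussian at
the critical point. The uniformity in $a$ is what separates Theorem~\ref{t1}
from the uniform-field result. In that approximation $F_q$ depends only on
$a\sqrt{s/b}$. The window in which $1.304$ is fitted therefore moves to
arbitrarily large cells as the transition is approached, and $F_2=\pi/2$ for
every $s$ at $a=0$. The full theory has no such window, however the temperature
is tuned with $s$.

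\subsection{The GL Slopes with a Fluctuating Volume}

We define the \emph{non-critical slopes} by
\begin{equation}\label{nc}
\beta_q^{\rm nc}=\frac{q(q-1)}2\,\frac{V_2V_{q-1}}{V_q}.
\end{equation}

\begin{theorem}\label{t2}
Assume Eqn.~(\ref{cont}), and fix any distribution of $v$ as above.
\begin{enumerate}
\item[(a)] As $s\to\infty$, uniformly for $a\in J$,
\begin{equation}\label{bounds}
\beta_q^{\rm nc}-o(1)\le\tilde\beta_q(s)\le\binom q2+o(1).
\end{equation}
\item[(b)] Suppose that, at a given $a$, $\sigma^2(xs)/\sigma^2(s)\to x^{-\theta}$
for all $x>0$, with $\theta>0$. Then $\theta\le1$ and, as $\Lambda\to\infty$,
\begin{equation}\label{Fth}
F_q(\Lambda/M)=V_q+\binom q2V_{q-\theta}\,\sigma^2(\Lambda)\,M^\theta\,[1+o(1)].
\end{equation}
Both $\beta_q$ and $\tilde\beta_q$ tend to
\begin{equation}\label{bth}
\binom q2\frac{V_2\,V_{q-\theta}}{V_q\,V_{2-\theta}} .
\end{equation}
\item[(c)] If the susceptibility is finite, (b) holds with $\theta=1$, and both
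slopes tend to $\beta_q^{\rm nc}$.
\end{enumerate}
\end{theorem}

\begin{pf}
Lemma~\ref{lem}(iii) gives
\begin{equation}\label{sand}
\min(1,1/v)\le\sigma^2(vs)/\sigma^2(s)\le\max(1,1/v).
\end{equation}
Hence $\E[v^q\sigma^2(vs)]\ge1/(Cs)$ for large $s$. Given $\eta>0$, choose $s_0$
such that $|e_q|\le\eta$ for all volumes above $s_0$. Events with $vs<s_0$
contribute at most $C(s_0/s)^q=o(1/s)$ to $\E[v^q(F_q^0(vs)-1)]$ and to
$\E[v^q\sigma^2(vs)]$. Eqns.~(\ref{mix}) and (\ref{eq}) therefore give
\begin{equation}\label{main}
F_q(s)-V_q=\binom q2\E[v^q\sigma^2(vs)]\,[1+o(1)]
\end{equation}
uniformly on $J$. The right-hand side tends to zero uniformly, by dominated
convergence applied to $\sup_{a\in J}\sigma^2$. Writing $\E_jf=\E[v^jf]/V_j$, we
find
\[
\tilde\beta_q(s)=\binom q2\frac{\E_q\,\sigma^2(vs)}{\E_2\,\sigma^2(vs)}\,[1+o(1)].
\]

(a) Two non-decreasing functions of $v$ have non-negative covariance. So
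$\E_jf$ is non-decreasing in $j$ for non-decreasing $f$, and non-increasing in
$j$ for non-increasing $f$. The choice $f=\sigma^2(vs)$ gives the upper bound.
The function $f=v\sigma^2(vs)$ is non-decreasing, and it gives the lower bound:
\[
\frac{\E_q\,\sigma^2(vs)}{\E_2\,\sigma^2(vs)}
=\frac{V_2V_{q-1}}{V_q}\,\frac{\E_{q-1}f}{\E_1f}\ge\frac{V_2V_{q-1}}{V_q}.
\]

(b) Eqn.~(\ref{sand}) implies $\theta\le1$. It also justifies dominated
convergence in Eqn.~(\ref{main}) after division by $\sigma^2(s)$, which gives
Eqn.~(\ref{Fth}). Taking logarithms yields the limit of $\tilde\beta_q$, and
\[
\alpha_q=\binom q2\frac{V_{q-\theta}}{V_q}\,\sigma^2(\Lambda)\,[K+o(1)],
\]
where $K>0$ is the fitted slope of $M^\theta$ against $\ln M$. Division by
$\alpha_2$ gives Eqn.~(\ref{bth}).

(c) Let $\Delta\le At$. We average the two inequalities in Eqn.~(\ref{mgf}), use
$\cosh y\ge1+y^2/2$ and let $t\to0$. The result is $\Var X_s\le2As$. Thus
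$s\sigma^2(s)$ is bounded and non-decreasing, so it has a finite positive limit.
\end{pf}

For a given volume distribution, non-critical matter therefore has the smallest
possible large-cell slopes. A critical point can leave $\nu$ unchanged or raise
it, but cannot lower it. Conversely, a small $\nu$ requires volume fluctuations.
By Eqn.~(\ref{bounds}), a limiting value $\tilde\beta_3=2^{1.304}$ forces
$V_3/V_2^2\ge3/2^{1.304}\simeq1.215$, whereas this ratio is one at fixed volume.

The information on the medium is carried by $\theta$. Under the hypothesis of
part (b), and with $F_q$ written as a function of $M$, Eqn.~(\ref{Fth}) gives
\begin{equation}\label{theta}
\frac{F_q(4M)-F_q(2M)}{F_q(2M)-F_q(M)}\to2^\theta
\end{equation}
for every $q$. For $q=2$ these differences are of the split-bin type \cite{VS}.
The limit depends neither on the mean volume nor on its fluctuations, so it is
strongly intensive in the sense of Ref.~\cite{GG}. Unlike the exact source-model
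invariants of Refs.~\cite{Sang,Andronov}, it has this property only
asymptotically. By part (c), $\theta<1$ implies an infinite susceptibility. We
do not claim the converse.

\subsection{Individual Pions and Their Mixtures}

We now turn to independent sources. Select any class of pions, such as $\pi^0$
or $\{\pi^+,\pi^-\}$. Let $f_2(M)$ be the second SFM of this class for a single
source, and let $B$ be the fitted slope of $f_2(M)$ against $\ln M$.

\begin{theorem}\label{t3}
As $\Lambda\to\infty$,
\begin{equation}\label{src}
\alpha_q=\binom q2\frac{V_{q-1}}{V_q}\,\frac B\Lambda+O(\Lambda^{-2}).
\end{equation}
Thus $\beta_q=\beta_q^{\rm nc}+O(1/\Lambda)$ for every class with $B\ne0$.
\end{theorem}

\begin{pf}
We use the standard superposition formula \cite{LB,BO}. Let $y_m$ be the number
of selected pions that one source emits into bin $m$. For given $v$, the
factorial cumulant of order $r$ of $n_m$ is $\Lambda v\av{y_m^{[r]}}$. Summing
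over the partitions $\mathcal P$ of $\{1,\dots,q\}$ into blocks $I$, we get
\[
\frac{\av{n_m^{[q]}}}{\av{n_m}^q}
=\sum_{\mathcal P}\frac{V_{|\mathcal P|}}{\Lambda^{q-|\mathcal P|}}
\prod_{I\in\mathcal P}\frac{\av{y_m^{[\,|I|\,]}}}{\av{y_m}^{|I|}} .
\]
There is one partition with $q$ blocks, and there are $\binom q2$ with $q-1$
blocks. Hence $F_q=V_q+\binom q2V_{q-1}f_2(M)/\Lambda+O(\Lambda^{-2})$. Taking
the logarithm and the fitted slope gives Eqn.~(\ref{src}).
\end{pf}

At this order BE correlations change $B$, and so the size of the $\alpha_q$, but
they do not change $\nu$ or $\mu$. For two species $i,j$ with equal mean
densities, the identity $(y+y')^{[2]}=y^{[2]}+y'^{[2]}+2yy'$ gives
\begin{equation}\label{sum}
B^{\{i,j\}}=\tfrac14\left(B^i+B^j+2B^{ij}\right).
\end{equation}
Here $B^{ij}$ is the fitted slope of the bin average of
$\av{y_my_m'}/(\av{y_m}\av{y_m'})$. If only identical pions had an $M$-dependent
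correlation, each exponent of the mixture would be one quarter of the sum of
the two individual exponents, at leading order.

\subsection{Signals without a Phase Transition}

By Theorems~\ref{t2}(c) and \ref{t3}, every sequence of the form (\ref{nc}) is
realized in the large-system limit by matter with no transition. This includes
the GL lattice with $\kappa=0$, whose sites are independent.

\begin{theorem}\label{t4}
The non-critical slopes have the following properties.
\begin{enumerate}
\item[(a)] For every $\mu\in[0,2]$ there is a distribution of $v$ for which
$\beta_q^{\rm nc}$ equals the Levy law (\ref{levy}) for all $q\ge2$.
\item[(b)] There is a distribution of $v$ with only three values for which
$\beta_q^{\rm nc}=(q-1)^{1.304}$ for $q=2,\dots,6$.
\item[(c)] For $1<\nu<2$, no distribution gives $\beta_q^{\rm nc}=(q-1)^\nu$ for
all $q\ge2$.
\end{enumerate}
\end{theorem}

\begin{pf}
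(a) For $\mu=2$ take $v=1$. For $\mu<2$ and $x>0$ put
\[
G(x)=\int_0^1(1-y+yx)^{\mu-2}\,dy=\frac{x^{\mu-1}-1}{(\mu-1)(x-1)},
\qquad G(1)=1 .
\]
Since $\Gamma(2-\mu)z^{\mu-2}=\int_0^\infty e^{-z\tau}\tau^{1-\mu}d\tau$, the
function $G$ is the Laplace transform of a positive measure. For $\delta>0$,
the numbers $a_j=G(j+\delta)$, $j\ge0$, are therefore the moments of a positive
measure on $[0,1]$. The theorem of Berg and Dur\'an \cite{BD} states that, for
any such non-vanishing sequence, the numbers $1/(a_1\cdots a_q)$ are the
moments of a probability measure on $[0,\infty)$. Moment sequences on
$[0,\infty)$ are characterized by positive semidefinite Hankel matrices, so
they are closed under pointwise limits. Letting $\delta\to0$, we obtain a
distribution with
\begin{equation}
V_q=\prod_{j=1}^q\frac1{G(j)},\qquad V_1=1,
\end{equation}
and hence
\[
\beta_q^{\rm nc}=\binom q2\frac{G(q)}{G(2)}=\frac{q^\mu-q}{2^\mu-2}.
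\]
Removing a possible atom at $v=0$ and rescaling to unit mean does not change
$\beta_q^{\rm nc}$.

(b) By Eqn.~(\ref{nc}), the equalities $\beta_q^{\rm nc}=(q-1)^\nu$ for
$2\le q\le Q$ are equivalent to
\begin{equation}\label{mj}
V_{j+1}=\lambda^jm_j,\qquad m_j=(j+1)(j!)^{2-\nu}\qquad(0\le j<Q)
\end{equation}
for some $\lambda>0$. For $\nu=1.304$,
\[
(m_0,\dots,m_5)\simeq(1,\ 2,\ 4.8600,\ 13.9205,\ 45.6664,\ 167.98).
\]
For $0\le i,j\le2$, the leading principal minors of $[m_{i+j}]$ are
approximately $1$, $0.86$ and $1.3$. Those of $[m_{i+j+1}]$ are approximately
$2$, $4.2$ and $20$. Both matrices are thus positive definite. This is the
condition for $m_0,\dots,m_5$ to be the moments of a measure with exactly three
atoms $x_i>0$, of weights $W_i>0$ \cite{CF}. Put $\lambda=\sum_iW_i/x_i$, and
let $v=\lambda x_i$ with probability $W_i/(\lambda x_i)$. Then
Eqn.~(\ref{mj}) holds with $Q=6$.

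(c) Suppose that Eqn.~(\ref{mj}) holds for all $j$. Under the average $\E_1$,
the variable $\xi=v/\lambda$ has moments $m_j$. If $U$ is independent and
uniform on $(0,1)$, then $\xi U$ has moments $(j!)^{2-\nu}$. By Carleman's
criterion they determine its distribution. It must be the Urbanik distribution,
whose moment of real order $z>-1$ is $\Gamma(1+z)^{2-\nu}$ \cite{BL}. Therefore
\[
\E_1\xi^z=(1+z)\,\Gamma(1+z)^{2-\nu}\to0\qquad(z\downarrow-1),
\]
because $\nu>1$. But Jensen's inequality gives $\E_1\xi^z\ge m_1^z\ge1/2$ for
$-1<z<0$, a contradiction.
\end{pf}

Parts (a) and (b) concern the slopes generated by changing the bin size in one
system, whereas the examples of Ref.~\cite{BZD} for $\nu=1.304$ relate the
moments of a single multiplicity distribution. Part (a) holds at all orders. It
does not conflict with the large-$q$ bound of that work, since we take the
system large at fixed $q$.

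\subsection{Comparison with the PYTHIA Exponents}

For a gamma distribution of $v$ with shape $k$, the number of sources is
negative binomial and $V_q/V_{q-1}=(k+q-1)/k$. Eqn.~(\ref{nc}) becomes
\begin{equation}\label{gamma}
\beta_q^{\rm nc}=\frac{q(q-1)}2\,\frac{k+1}{k+q-1}.
\end{equation}
For $k=1$ this is exactly the monofractal law. Eqn.~(\ref{nu}) gives
$\nu\simeq1.304$, $1.37$ and $1.40$ for $k=3.7$, $5$ and $6$. For every $k>1$
and $\alpha_2>0$, the dimension $d_q\propto q/(k+q-1)$ increases with $q$, so
that $c>0$.

According to Eqn.~(\ref{gamma}), $q(q-1)/\alpha_q$ is linear in $q$. In
Table~\ref{tab} we fix this line from the published $\alpha_2$ and $\alpha_6$ of
each pion class and calculate the other three exponents. All eighteen values
agree within about $0.003$, while the quoted errors are $0.007$--$0.017$. This
is only a consistency check. The shape $k$ is an effective parameter, the
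$1/\Lambda$ corrections are not controlled for PYTHIA, and the power law in
$q-1$ describes the same numbers with as many parameters. The comparison shows
that these numbers do not require a transition.

\begin{table}[htb]
\centering
\caption{Exponents from Eqn.~(\ref{gamma}), with the PYTHIA values of
Ref.~\cite{Biswas} in brackets. The inputs are $\alpha_2$ and $\alpha_6$.}
\label{tab}
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Class & $\alpha_2$ & $\alpha_6$ & $k$ & $\alpha_3$ & $\alpha_4$ & $\alpha_5$\\
\hline
$\pi^+$ & 0.018 & 0.162 & 5.0 & 0.046 (0.048) & 0.081 (0.084) & 0.120 (0.121)\\
$\pi^-$ & 0.019 & 0.173 & 5.2 & 0.049 (0.050) & 0.086 (0.088) & 0.128 (0.130)\\
$\pi^0$ & 0.032 & 0.301 & 5.7 & 0.084 (0.082) & 0.148 (0.145) & 0.221 (0.219)\\
$\pi^+,\pi^-$ & 0.027 & 0.235 & 4.5 & 0.069 (0.069) & 0.119 (0.119) & 0.175 (0.174)\\
$\pi^+,\pi^0$ & 0.027 & 0.248 & 5.3 & 0.070 (0.069) & 0.123 (0.121) & 0.183 (0.182)\\
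$\pi^-,\pi^0$ & 0.027 & 0.264 & 6.5 & 0.071 (0.071) & 0.128 (0.127) & 0.193 (0.191)\\
\hline
\end{tabular}
\end{table}

If only identical pions contributed, Eqn.~(\ref{sum}) would give
$\alpha_2=0.009$ and $\alpha_6=0.084$ for $\{\pi^+,\pi^-\}$. The published
values are $0.027\pm0.005$ and $0.235\pm0.023$. Within this description,
unlike-sign pairs account for a large part of the rise of the moments.

\section{Conclusions}

We have derived the large-cell behaviour of the SFM in the full lattice GL
theory and in a model of independent sources. The main findings are these.

\begin{itemize}
\item At fixed volume and without latent heat, the GL theory gives
$\ln F_q/\ln F_2\to q(q-1)/2$, uniformly through a second-order transition. The
value $\nu=1.304$ is therefore not a long-distance critical exponent of this
theory.

\item With volume fluctuations, the slopes obey the bounds (\ref{bounds}).
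Non-critical matter attains the lower bound, so a critical point cannot lower
$\nu$ for a given volume distribution.

\item For many independent sources, $\pi^+$, $\pi^-$, $\pi^0$ and their mixtures
share the slopes (\ref{nc}). At leading order BE correlations affect only the
overall size of the exponents.

\item Monofractality, every Levy index in $[0,2]$, a positive multifractal
specific heat, and $\nu=1.304$ for $q\le6$ all occur without a phase transition.

\item When the variance scales with an exponent $\theta>0$, the ratio
(\ref{theta}) measures it independently of the volume distribution. A value
$\theta<1$ implies an infinite susceptibility.
\end{itemize}

The GL results are limits of large cells at fixed $b$, $\kappa$ and lattice
spacing. They do not exclude an effective $\nu$ near $1.3$ over a bounded range
of cell sizes, and this range can be wide when the field is very stiff. They do
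not cover first-order points, event-by-event changes of temperature, or the
mixed-event-subtracted moments of Ref.~\cite{STAR}. A direct test in an event
generator would be to extract the $V_q$ from the number of sources and compare
Eqn.~(\ref{nc}), which then has no free parameter, with the fitted slopes.

\begin{thebibliography}{99}
\bibitem{BP} A. Bialas, R. Peschanski, \textit{Nucl. Phys. B} \textbf{273}, 703
(1986); \textbf{308}, 857 (1988).
\bibitem{Ochs} W. Ochs, \textit{Phys. Lett. B} \textbf{247}, 101 (1990).
\bibitem{DDK} E.A. De Wolf, I.M. Dremin, W. Kittel, \textit{Phys. Rep.}
\textbf{270}, 1 (1996).
\bibitem{BH} A. Bialas, R.C. Hwa, \textit{Phys. Lett. B} \textbf{253}, 436 (1991).
\bibitem{Brax} Ph. Brax, R. Peschanski, \textit{Phys. Lett. B} \textbf{253}, 225
(1991).
\bibitem{HN} R.C. Hwa, M.T. Nazirov, \textit{Phys. Rev. Lett.} \textbf{69}, 741
(1992).
\bibitem{STAR} STAR Collaboration, \textit{Phys. Lett. B} \textbf{845}, 138165
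(2023).
\bibitem{Biswas} T. Biswas, D. Dhar, A. Ahmed, P.K. Haldar, A.N. Tawfik,
arXiv:2409.00525.
\bibitem{Hwa93} R.C. Hwa, \textit{Phys. Rev. D} \textbf{47}, 2773 (1993).
\bibitem{CGH} Z. Cao, Y. Gao, R.C. Hwa, \textit{Z. Phys. C} \textbf{72}, 661
(1996).
\bibitem{YC} C.B. Yang, X. Cai, arXiv:hep-ph/0001316.
\bibitem{BZD} A. Brofas, M. Zampetakis, F.K. Diakonos, arXiv:2409.19412.
\bibitem{Seibert} D. Seibert, \textit{Phys. Rev. D} \textbf{41}, 3381 (1990).
\bibitem{LB} P. Lipa, B. Buschbeck, \textit{Phys. Lett. B} \textbf{223}, 465
(1989).
\bibitem{Bersh} A. Bershadskii, \textit{Phys. Rev. C} \textbf{59}, 364 (1999).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb, B. Simon,
\textit{Commun. Math. Phys.} \textbf{62}, 1 (1978).
\bibitem{VS} S. Voloshin, D. Seibert, \textit{Phys. Lett. B} \textbf{249}, 321
(1990).
\bibitem{GG} M.I. Gorenstein, M. Ga\'zdzicki, \textit{Phys. Rev. C} \textbf{84},
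014904 (2011).
\bibitem{Sang} E. Sangaline, arXiv:1505.00261.
\bibitem{Andronov} E. Andronov, arXiv:2610.37051.
\bibitem{BO} W. Broniowski, A. Olszewski, arXiv:1704.01532.
\bibitem{BD} C. Berg, A.J. Dur\'an, \textit{Ark. Mat.} \textbf{42}, 239 (2004).
\bibitem{CF} R.E. Curto, L.A. Fialkow, \textit{Houston J. Math.} \textbf{17}, 603
(1991).
\bibitem{BL} C. Berg, J.L. L\'opez, \textit{J. Approx. Theory} \textbf{195}, 109
(2015).
\end{thebibliography}

\end{document}
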